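\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\mainmatter

\title{Shadow dualities by means of a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Shadow dualities by means of a grid}
\authorrunning{}
\institute{}

\maketitle

\begin{abstract}
Kun and Ne\v{s}et\v{r}il proved that a language defined by a minimal
finite family of forbidden vertex-colored structures is a finite union
of CSP languages exactly when the forbidden structures are forests.
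Their proof rests on the Sparse Incomparability Lemma and on the
characterization of finite homomorphism dualities. We give a short
proof, for all finite relational signatures, that uses neither.
Structures of large girth are replaced by an explicit grid with one
coordinate for each tuple, and the only tool needed to analyze it is
the pigeonhole principle. The forest characterization of finite
dualities follows as the case of one color.

\keywords{digraph, homomorphism, duality, forbidden lift, MMSNP,
Constraint Satisfaction Problem}
\end{abstract}

\section{Introduction, Background and Previous Work}

Try to color the vertices of a digraph red and blue so that no arc is
monochromatic. This is possible exactly when the digraph has a
homomorphism to $K_2$, so we have described a Constraint Satisfaction
Problem (CSP). Now forbid homomorphic images of the two monochromatic
directed triangles instead. The new problem looks much the same, but no
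finite set of target digraphs describes it. The reason is that an arc
is a tree and a triangle is not.

Kun and Ne\v{s}et\v{r}il \cite{KN,KNfull} call a colored structure a
{\it lift} and the underlying structure its {\it shadow}. The theorem
they single out as their main result \cite[Theorem 9]{KN} says that the
example is typical. Finitely many forbidden colored forests define a
finite union of CSP languages, while a cycle in a forbidden lift that
is really needed rules this out. In logical terms, the theorem locates
the finite unions of CSP languages inside the class MMSNP of Feder and
Vardi \cite{FV}. We give a new proof of this theorem. (The results of
\cite{KN} on the computational power of lifts are independent of it and
are not treated here.)

Madelaine and Stewart \cite{MS} had earlier found a characterization by
a long reduction to a normal form. The argument in \cite{KN} is much
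shorter, because it calls on two substantial theorems. One is the
characterization of finite dualities by Ne\v{s}et\v{r}il and Tardif
\cite{NT} and by Foniok, Ne\v{s}et\v{r}il and Tardif \cite{FNT}. The
other is the {\it Sparse Incomparability Lemma}: for every structure
$\bA$ there is a structure $\bB\to\bA$ of large girth which maps to the
same small targets as $\bA$. This lemma is proved by a random
construction followed by the removal of short cycles \cite{NR,FV}, or
by means of expanders \cite{Kun}. The most economical treatment we know
is that of Guzm\'an-Pro \cite[Section 3]{GP}, who works with connected
patterns and their tree images. It calls on the same two theorems.

Our point is that large girth is more than the problem requires. It is
enough that no cycle of $\bB$ is mapped {\it injectively} to $\bA$, and
this is easy to arrange. Place a copy of the vertex set of $\bA$ at
each point of a grid that has one coordinate for each arc of $\bA$. Let
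the copies of an arc change the coordinate of that arc, and no other.
A walk that uses each arc of $\bA$ at most once cannot return to its
starting point. On the other hand, a dense subset of the grid contains
two points of a line in every direction, and this turns a homomorphism
from $\bB$ to a small target into one from $\bA$. The whole proof
consists of this observation (Lemma~\ref{grid}), one induction on trees
(Lemma~\ref{types}), and a few lines for each half of the theorem. It
uses no outside result.

Several ingredients have a history. Gluing many copies of a graph and
then applying the pigeonhole principle goes back to Tutte's
triangle-free graphs \cite{Des}; for the breaking of cycles in
uncolored dualities see \cite{NT}. Reading a homomorphism from a
product as a coloring by maps is the usual device behind exponential
graphs \cite{HN}, and one coordinate for each edge is familiar from
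abelian covers of graphs. We do not know an earlier source for
Lemma~\ref{grid} itself. Lemma~\ref{types} is a version of the standard
construction of duals from rooted subtrees, with the same induction as
in Erd\H{o}s, P\'alv\"olgyi, Tardif and Tardos \cite{EPTT}. Replacing a
forbidden lift by its homomorphic images is taken from \cite{KN}.

\section{Preliminaries}

Fix a finite relational signature with arities between $1$ and $r$.
Structures are finite and nonempty. A structure $\bA$ has a set
$V(\bA)$ of vertices and a set $T(\bA)$ of {\it tuples}
$R(a_1,\dots,a_p)$, where the relation symbol $R$ counts as part of the
tuple. A {\it homomorphism} $\bA\to\bB$ is a map of vertices that sends
tuples to tuples. For a set $\cD$ of structures, $\CSP(\cD)$ is the
class of structures that map to some member of $\cD$. The {\it finite
unions of CSP languages} are the classes $\CSP(\cD)$ with $\cD$ finite.
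A {\it core} is a structure whose endomorphisms are all automorphisms.
The core of $\bA$ is a smallest substructure to which $\bA$ maps.

A {\it cycle} is a sequence $v_0,t_1,v_1,\dots,t_\ell,v_\ell=v_0$ with
$\ell\ge1$, distinct vertices $v_1,\dots,v_\ell$ and distinct tuples
$t_1,\dots,t_\ell$, such that $v_{i-1}$ and $v_i$ stand at two
different positions of $t_i$. Thus a tuple with a repeated vertex gives
a cycle of length one. A {\it forest} is a structure without cycles,
and a {\it tree} is a connected forest. A {\it subtree} is a
substructure, not necessarily induced, that is a tree.

Fix a finite set $\Gamma$ of colors. A {\it lift} $\bA'$ is a structure
$\bA$ with a coloring $V(\bA)\to\Gamma$, and $\Phi(\bA')=\bA$ is its
{\it shadow}. Homomorphisms of lifts must also preserve colors. For a
set $\cF'$ of lifts, $\Forb(\cF')$ is the class of lifts to which no
member of $\cF'$ maps.

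Given a homomorphism $\pi:\bB\to\bA$ and a lift $\bA'$, we {\it pull
back} the coloring by giving each vertex $b$ the color of $\pi(b)$.
This yields a lift $\bB'\to\bA'$. Any lift that maps to $\bB'$ also
maps to $\bA'$, so for $L=\Phi(\Forb(\cF'))$ we have
\begin{equation}\label{down}
\bB\to\bA \ \mbox{ and }\ \bA\in L\quad\Longrightarrow\quad \bB\in L.
\end{equation}

A {\it quotient} of a lift is obtained by partitioning its vertices
into monochromatic classes and contracting each class to one vertex.
The tuples of the quotient are the images of the original tuples. The
quotient is {\it proper} if it has fewer vertices. If a homomorphism
$\bF'\to\bA'$ is not injective, then contracting its fibers gives a
proper quotient of $\bF'$ that maps to $\bA'$.

For $\bF'\in\cF'$, let $\cF'[\bF']$ be the family obtained from $\cF'$
by replacing $\bF'$ with all of its proper quotients. A lift maps to
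each of its quotients, so $\Forb(\cF')\subseteq\Forb(\cF'[\bF'])$. We
say that $\bF'$ is {\it needed} in $\cF'$ if
\[
\Phi(\Forb(\cF'[\bF']))\neq\Phi(\Forb(\cF')).
\]
A {\it minimal subfamily} of $\cF'$ is a subfamily that defines the
same class of shadows and in which every member is needed.

\section{Statement of Results}

\subsection{Forests and shadow dualities}

\begin{theorem}[Kun and Ne\v{s}et\v{r}il]\label{main}
Let $\cF'$ be a finite set of $\Gamma$-colored relational structures,
and let $L=\Phi(\Forb(\cF'))$.
\begin{enumerate}
\item[(a)] If all members of $\cF'$ are forests, then $L=\CSP(\cD)$ for
a finite set $\cD$.
\item[(b)] If a needed member of $\cF'$ contains a cycle, then $L$ is
not a finite union of CSP languages. In particular, the same conclusion
holds if a member of a minimal subfamily of $\cF'$ has a cycle in its
core.
\end{enumerate}
\end{theorem}

The theorem can also be put in a form that covers every family and does
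not mention minimality (compare \cite[Section 3]{GP}).

\begin{theorem}\label{iff}
With $\cF'$ and $L$ as above, let $\cT'$ consist of those quotients of
members of $\cF'$ that are forests. Then $L$ is a finite union of CSP
languages if and only if $L=\Phi(\Forb(\cT'))$.
\end{theorem}

\subsection{On the meaning of minimality}

This subsection only compares Theorem~\ref{main} with the wording of
\cite{KN}, and the proofs do not depend on it.

In \cite{KN} minimality is made precise in the proof of Theorem~7.
There $\cF'$ consists of cores, it contains the core of every
homomorphic image of a member, and it is a smallest such family
defining $L$. The cycle lies in a member $\bF'$ that is minimal in the
homomorphism order. Such an $\bF'$ is needed in our sense. Indeed, no
other member maps to $\bF'$, so $\cF'\setminus\{\bF'\}$ has the same
closure property and therefore defines a different language. It also
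contains the core of every proper quotient of $\bF'$, whence
$\Forb(\cF'\setminus\{\bF'\})=\Forb(\cF'[\bF'])$.

Quotients cannot be left out of the definition: for families that are
merely minimal under inclusion, (b) is false. Let $\bC$ be the oriented
$12$-cycle formed by two paths with common ends, whose vertices have
heights $0,1,2,1,2,3,4$ and $0,1,2,3,2,3,4$, each arc going up by one.
An endomorphism of $\bC$ preserves heights, so it fixes both ends and
then both paths. Hence $\bC$ is a core. It maps to the directed path
$\bP$ with four arcs. Forbid the red $\bC$, the blue $\bP$, and the two
arcs whose ends have different colors. Components must then be
monochromatic, and $\bP$ can map to none of them, since $\bC\to\bP$.
Thus $L=\Forb(\{\bP\})$, to which (a) applies. Yet every subfamily
defining $L$ contains the red $\bC$, since otherwise every digraph
could be colored red.

\section{Proofs}

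The first lemma deals with cycles and the second with forests.

\begin{lemma}[grid]\label{grid}
For every structure $\bA$ and every $k\ge1$ there are a structure $\bB$
and a homomorphism $\pi:\bB\to\bA$ such that:
\begin{enumerate}
\item[(i)] if $\bB\to\bD$ and $\bD$ has at most $k$ vertices, then
$\bA\to\bD$;
\item[(ii)] if $\bF$ contains a cycle and $f:\bF\to\bB$ is a
homomorphism, then $\pi\circ f$ is not injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=k^{|V(\bA)|}$ and $N=rM$, and consider the grid
$X=\{1,\dots,N\}^{T(\bA)}$. For $t\in T(\bA)$, a {\it $t$-line} is a
set of $N$ points of $X$ that agree in all coordinates except $t$. The
$t$-lines partition $X$ into $|X|/N$ parts.

Let $V(\bB)=V(\bA)\times X$. For every tuple $t=R(a_1,\dots,a_p)$ of
$\bA$ and all distinct points $x_1,\dots,x_p$ of a common $t$-line,
give $\bB$ the tuple
\[
R\big((a_1,x_1),\dots,(a_p,x_p)\big).
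\]
The projection $\pi(a,x)=a$ is a homomorphism.

(i) Let $g:\bB\to\bD$. Each point $x\in X$ determines a map
$g(\cdot,x):V(\bA)\to V(\bD)$, and there are at most $M$ such maps. So
one map $h$ occurs at $|X|/M=r|X|/N$ points or more. For any tuple
$t=R(a_1,\dots,a_p)$ of $\bA$, some $t$-line contains at least
$r\ge p$ of these points. Choose $p$ of them. They give a tuple of
$\bB$ whose image under $g$ is $R(h(a_1),\dots,h(a_p))$. Hence $h$ is a
homomorphism $\bA\to\bD$.

(ii) Let $v_0,t_1,v_1,\dots,t_\ell,v_\ell=v_0$ be a cycle of $\bF$, and
let $x_i$ be the grid point of $f(v_i)$. By construction, $x_{i-1}$ and
$x_i$ differ in the coordinate $s_i=\pi(f(t_i))$ and in no other. If
$\pi\circ f$ were injective, the tuples $s_1,\dots,s_\ell$ would be
distinct. The coordinate $s_1$ would then change exactly once along
$x_0,x_1,\dots,x_\ell$, contradicting $x_\ell=x_0$. \qed
\end{proof}

\begin{lemma}[small quotients]\label{types}
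Let $\cF'$ be a finite set of colored forests. Let $m$ be the number of
pairs $(\bS',v)$, where $\bS'$ is a subtree of a member of $\cF'$ and
$v$ is a vertex of $\bS'$. Then every $\bA'\in\Forb(\cF')$ has a
quotient $\bD'\in\Forb(\cF')$ with at most $|\Gamma|2^m$ vertices.
\end{lemma}

\begin{proof}
Say that a vertex $a$ of $\bA'$ {\it receives} the pair $(\bS',v)$ if
some homomorphism $\bS'\to\bA'$ sends $v$ to $a$. Identify vertices
that have the same color and receive the same pairs. This gives a
quotient map $q:\bA'\to\bD'$, and $\bD'$ has at most $|\Gamma|2^m$
vertices. We claim that for each of the $m$ pairs,
\begin{center}
if $g:\bS'\to\bD'$ and $q(a)=g(v)$, then $a$ receives $(\bS',v)$.
\end{center}
Use induction on the number of tuples of $\bS'$. If there are none,
then $v$ is the only vertex, and $a$ has its color. Otherwise take a
tuple $R(v_1,\dots,v_p)$ of $\bS'$ containing $v$, say $v=v_j$.
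Deleting this tuple splits $\bS'$ into disjoint subtrees
$\bS'_1,\dots,\bS'_p$ with $v_i$ in $\bS'_i$. By the definition of a
quotient, $\bA'$ has a tuple $R(a_1,\dots,a_p)$ with $q(a_i)=g(v_i)$
for all $i$. By induction there are homomorphisms $\bS'_i\to\bA'$
sending $v_i$ to $a_i$, and their union is a homomorphism
$\bS'\to\bA'$. So $a_j$ receives $(\bS',v)$, and so does $a$, because
$q(a)=q(a_j)$.

If a member of $\cF'$ mapped to $\bD'$, then by the claim each of its
components would map to $\bA'$, and hence so would the member itself.
Thus $\bD'\in\Forb(\cF')$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{main}]
(a) Let $\cD$ consist of the members of $L$ with at most $|\Gamma|2^m$
vertices, up to isomorphism. Lemma~\ref{types} gives
$L\subseteq\CSP(\cD)$, and (\ref{down}) gives $\CSP(\cD)\subseteq L$.

(b) Suppose that $L=\CSP(\cD)$, where the members of $\cD$ have at most
$k$ vertices, and that $\bF'\in\cF'$ contains a cycle. We show that
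$\bF'$ is not needed. Let $\bA'\in\Forb(\cF'[\bF'])$; we must prove
that $\bA\in L$. Take $\pi:\bB\to\bA$ from Lemma~\ref{grid} and pull
back the coloring to get $\bB'\to\bA'$. The members of $\cF'$ other
than $\bF'$ do not map to $\bA'$, so they do not map to $\bB'$. Nor
does $\bF'$ map to $\bB'$, since by (ii) a proper quotient of $\bF'$
would then map to $\bA'$. Thus $\bB\in L=\CSP(\cD)$, and (i) gives
$\bA\in\CSP(\cD)=L$.

For the last sentence of (b), apply this to the minimal subfamily. A
cycle in the core of a lift is a cycle in that lift. \qed
\end{proof}

\begin{proof}[of Theorem \ref{iff}]
The condition is sufficient by Theorem~\ref{main}(a). Conversely, let
$L$ be a finite union of CSP languages. By Theorem~\ref{main}(b), in
any finite family defining $L$ we may replace a member containing a
cycle by its proper quotients. Start from $\cF'$ and repeat this step.
The process stops, since each step replaces a lift by finitely many
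smaller ones. It ends with a family $\cT'_0\subseteq\cT'$, and so
\[
L\subseteq\Phi(\Forb(\cT'))\subseteq\Phi(\Forb(\cT'_0))=L.
\]
This proves the theorem. \qed
\end{proof}

\section{Applications}

\subsection{Finite dualities}

With a single color, lifts are just structures. We recover the forest
characterization of \cite{NT,FNT}, which was an input to the original
proof.

\begin{corollary}
Let $\cF$ be a finite set of cores, none of which maps to another. Then
$\Forb(\cF)=\CSP(\cD)$ for some finite $\cD$ if and only if all members
of $\cF$ are forests.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it suffices to see that each $\bF\in\cF$ is
needed. No proper quotient of $\bF$ maps to $\bF$, because a core has
only injective endomorphisms. No other member maps to $\bF$ either. So
$\bF$ belongs to $\Forb(\cF[\bF])$ but not to $\Forb(\cF)$. \qed
\end{proof}

\subsection{Recognizing CSP languages}

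The proof is effective, and so it also yields the decision procedure
whose existence was established by Madelaine and Stewart \cite{MS}.

\begin{corollary}
Given $\cF'$, one can decide whether $L=\Phi(\Forb(\cF'))$ is a finite
union of CSP languages. If it is, one can compute a finite set $\cD$
with $L=\CSP(\cD)$.
\end{corollary}

\begin{proof}
List the forest quotients $\cT'$. The proof of Theorem~\ref{main}(a)
gives an explicit finite set $\cD$ with
$\CSP(\cD)=\Phi(\Forb(\cT'))\supseteq L$. By Theorem~\ref{iff} we have
to decide whether $\CSP(\cD)=L$. By (\ref{down}) this holds exactly
when $\cD\subseteq L$, which can be tested by trying all colorings of
the members of $\cD$. \qed
\end{proof}

\section{Summary and Future Work}

The characterization of shadow dualities does not depend on the
existence of sparse structures. The grid structure $\bB$ is in general
full of $4$-cycles, but they all collapse under the projection to
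$\bA$, and the quotients of the forbidden lifts account for such
collapses.

The price of this simplicity is size, since $\bB$ is exponentially
larger than $\bA$. This does not matter for Theorem~\ref{main}, but it
prevents the use of Lemma~\ref{grid} in polynomial reductions such as
those between MMSNP and CSP \cite{FV,Kun}. It would be interesting to
find an equally elementary construction of polynomial size when $k$ is
fixed and (ii) is required only for cycles of bounded length.

\end{document}
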